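\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\spc}{{\rm sp}}
\newcommand{\pv}{{\rm p.v.}\!\int}
\newcommand{\rdeg}{\deg_{\bbR}}

\begin{document}

\title[Integral polylogarithmic complexes]{A real period obstruction to integral polylogarithmic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


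\begin{abstract}
Goncharov conjectured that his polylogarithmic complexes compute the motivic cohomology of a field with rational coefficients. We show that the integral form of this conjecture is false in every weight $n \geq 8$. It stays false after inverting $(n+1)!$, for any choice of relations among the polylogarithms, and at primes where roots of unity play no role. The obstruction is a period along the real projective line. On the polylogarithm of a real rational function, this period is a normalized tangent number times the topological degree of the function. As a result, the complexes violate Galois descent at every odd prime dividing a tangent number, in particular at every irregular prime. For rational function fields over $\bbQ$ this happens at $17$ in weight $8$ and at $691$ in weight $12$.
\end{abstract}

\maketitle

\section*{Introduction}

Beilinson and Lichtenbaum predicted complexes $\bbZ(n)$ of abelian groups that compute the motivic cohomology of a field (\cite{Be, Li}). Algebraic cycles provide such complexes (see \cite{MVW}). Goncharov proposed much smaller ones, the complexes $\Gamma(F,n)$ built from the classical polylogarithms, and conjectured that they give the same groups after tensoring with $\bbQ$ (\cite{G}). In weight two, Suslin's theorem gives the comparison integrally, apart from the prime $2$ and the roots of unity in $F$ (\cite{S}). This paper shows that there is no such integral comparison in any weight $n \geq 8$. We neither prove nor disprove the conjecture with rational coefficients.

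All fields have characteristic zero. For even $j \geq 2$, the \emph{tangent number} $T_j$ is the integer defined by
$$\tan z = \sum_{j \ {\rm even}} T_j \frac{z^{j-1}}{(j-1)!}.$$
Thus $T_2 = 1$, $T_4 = 2$, $T_6 = 2^4$, $T_8 = 2^4 \cdot 17$, $T_{10} = 2^8 \cdot 31$ and $T_{12} = 2^9 \cdot 691$.

In \S 1, we recall what is known about $\Gamma(F,n)$, and we state the integral question in a form that avoids the torsion already present in weight two.

Several definitions of $\Gamma(F,n)$ are in use, and they need not agree integrally. In \S 2 we therefore list the few properties that we need, under the name of a \emph{polylogarithmic system} (Definition \ref{system}). The definition allows any relations compatible with the differential and with specialization. It also allows extra cocycles, and extra generators over number fields. We prove that Galois descent for such a system forces certain sums $\Li_n(\alpha t) + \Li_n(\bar\alpha t)$ to be expressible, on the level of symbols, by polylogarithms of \emph{real} rational functions.

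In \S 3 we study the period
$$\rho_n(f) = \pv_{\bbP^1(\bbR)} \log^{n-1}|f| \ d\log|1-f|, \qquad f \in \bbC(t) - \{0,1\}.$$
It depends only on the symbol $S_n(f) = ((1-f)\wedge f)\otimes f^{\otimes(n-2)}$. Write $E_m(x)$ for the Euler polynomials, and $\rdeg f$ for the topological degree of $f \in \bbR(t)$ as a self-map of the circle $\bbP^1(\bbR)$.

\begin{proposition}
Let $n \geq 2$ be even. If $f$ is real, then $\rho_n(f) = (\pi i)^n E_{n-1}(0) \rdeg f$. If $\alpha \in \bbC^\times$ has argument $\pm\pi x$ with $0 \leq x \leq 1$, then $\rho_n(\alpha t) = (\pi i)^n E_{n-1}(x)$.
\end{proposition}

Up to sign and a power of $2$, the number $E_{n-1}(0)$ is $T_n$. So every real argument contributes a multiple of $T_n$, while the argument $\alpha t$ need not. In \S 4 we use this to find denominators in identities between polylogarithms, without knowing the identities. The first case is the following.

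\begin{theorem}
If $S_8((1+i)t) + S_8((1-i)t) = \sum_\nu c_\nu S_8(f_\nu)$ with $c_\nu \in \bbQ$ and $f_\nu \in \bbR(t)$, then
$$\sum_\nu c_\nu \rdeg f_\nu = \frac{24611}{2^{10}\cdot 17}.$$
In particular, $17$ divides the denominator of some $c_\nu$.
\end{theorem}

In \S 5 we combine these results.

\begin{theorem}
Let $p$ be an odd prime dividing $T_j$, and let $n \geq j$. There is a quadratic extension $k'/k$ of number fields, both unramified at $p$, with the following property. For every polylogarithmic system over $\bbZ_{(p)}$, the map
$$H^*(\Gamma(k(t_1, \cdots, t_{n-1}),n)) \to H^*(\Gamma(k'(t_1, \cdots, t_{n-1}),n))^{{\rm Gal}(k'/k)}$$
is not an isomorphism. For $(j,p) = (8,17)$, $(10,31)$ and $(12,691)$, one can take $k = \bbQ$ and $k' = \bbQ(i)$.
\end{theorem}

For motivic cohomology the corresponding map is an isomorphism. A suitable choice of $p$ then gives the following.

\begin{corollary}
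For every $n \geq 8$, Goncharov's complex $\Gamma(F,n)$ fails to compute $H^*(F,\bbZ(n))$ naturally in $F$, even after $(n+1)!$ is inverted. The same holds for every other polylogarithmic system.
\end{corollary}

\section{Polylogarithmic complexes and motivic cohomology}

For a field $F$ and $m \geq 2$, Goncharov \cite{G} defines an abelian group $B_m(F)$ with generators $\{x\}_m$, $x \in \bbP^1(F)$, where $\{0\}_m = \{\infty\}_m = 0$. The other relations are defined inductively and model the functional equations of $\Li_m$ (\emph{cf.} \cite{Za}). The complex $\Gamma(F,n)$ is
\begin{equation}\label{complex}
B_n(F) \to B_{n-1}(F)\otimes F^\times \to \cdots \to B_2(F)\otimes \wedge^{n-2}F^\times \to \wedge^n F^\times,
\end{equation}
placed in degrees $1, \cdots, n$. Its differential is $\delta(b\otimes w) = \delta(b)\wedge w$, where $\delta\{1\}_m = 0$ and, for $x \in F - \{0,1\}$,
\begin{equation}\label{delta}
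\delta\{x\}_2 = (1-x)\wedge x, \qquad \delta\{x\}_m = \{x\}_{m-1}\otimes x \quad (m \geq 3).
\end{equation}
Goncharov's conjecture asserts that $H^i(\Gamma(F,n))\otimes\bbQ \simeq H^i(F,\bbQ(n))$, naturally in $F$.

In degree $i=n$ both sides are Milnor $K$-groups. The degree $i = n-1$ was treated by Bolbachan \cite{Bo}. In weight three, Kupers, Rudenko and Sierra \cite{KRS} prove the comparison in degree two, and in degree one up to the image of $K_4^{(2)}(F)_\bbQ\otimes F^\times$. These results have rational coefficients. The basic integral result is in weight two, with $B_2(F)$ defined by the five-term relation. We state it in the form that follows from the theorems of Suslin and Matsumoto.

\begin{theorem}[\cite{S}]\label{Suslin}
Let $p$ be an odd prime, and suppose that $F$ contains no primitive $p$-th root of unity. Then $H^i(\Gamma(F,2))\otimes\bbZ_{(p)} \simeq H^i(F,\bbZ_{(p)}(2))$ for $i = 1, 2$, naturally in $F$.
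\end{theorem}

The hypothesis on $F$ is needed because the Bloch group misses a subgroup of $K_3^{\rm ind}(F)$ coming from the roots of unity.

Integral questions in higher weights have been approached in two ways. Zickert \cite{Zi} lifts \eqref{complex} to a complex in which $F^\times$ is replaced by an extension of $F^\times$ by $\bbZ$, and asks whether this lift computes integral motivic cohomology. Gangl, Gunnells and Yasaki \cite{GGY} make computations with modified Bloch groups of weight three.

One expects the small primes to cause trouble, since factorials occur in the Chern character. One also expects the roots of unity to interfere through the groups $H^0(F,\bbZ/p(m))$ for $1 \leq m \leq n$. Both effects are absent if
\begin{equation}\label{good}
p > n+1 \quad \mbox{and} \quad [F(\mu_p):F] = p-1.
\end{equation}
So a cautious extension of Theorem \ref{Suslin} to higher weights reads as follows.

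\begin{question}\label{question}
Fix $n$ and a prime $p > n+1$. Can the relations defining the groups $B_m(F)$ be chosen so that
$$H^i(\Gamma(F,n))\otimes\bbZ_{(p)} \simeq H^i(F,\bbZ_{(p)}(n)), \qquad 1 \leq i \leq n,$$
naturally in the fields $F$ that satisfy \eqref{good}?
\end{question}

Corollary \ref{answer} shows that for each $n \geq 8$ there is a prime for which the answer is no.

\section{Polylogarithmic systems}

Let $A$ be a subring of $\bbQ$ containing $1/2$. For a field $F$, put $V(F) = F^\times\otimes A$. Tensor and exterior products are taken over $A$.

\subsection{The definition}

For an indeterminate $s$ and a formal symbol $\xi$, define
$$\theta : V(F(s)) \to V(F)\oplus A\xi, \qquad s^e u(s) \mapsto (u(0), e\xi),$$
where $u(0) \neq 0, \infty$. We regard $V(F)$ as a submodule of the target.

\begin{definition}\label{system}
A \emph{polylogarithmic system} over $A$ consists of functors $F \mapsto B_m(F)$, $m \geq 2$, from fields to $A$-modules, together with natural maps
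$$\delta : B_2(F) \to \wedge^2V(F), \qquad \delta : B_m(F) \to B_{m-1}(F)\otimes V(F) \quad (m \geq 3).$$
We require that \eqref{complex}, with $V(F)$ in place of $F^\times$, be a complex, again denoted by $\Gamma(F,n)$, and that the following hold.
\begin{enumerate}
\item[P1)] There are elements $\{x\}_m \in B_m(F)$ for $x \in F - \{0,1\}$, natural in $F$, that satisfy \eqref{delta}.
\item[P2)] The module $B_m(F)$ is generated by the $\{x\}_m$, the kernel of $\delta$, and the image of $B_m(F_0)$, where $F_0$ is the algebraic closure of $\bbQ$ in $F$.
\item[P3)] The map $B_m(F) \to B_m(F(s))$ has a natural left inverse $\spc$, such that $\delta\circ\spc = (\wedge^2\theta)\circ\delta$ for $m=2$, and $\delta\circ\spc = (\spc\otimes\theta)\circ\delta$ for $m \geq 3$.
\end{enumerate}
We let $\Gamma(F,1)$ be $V(F)$ placed in degree $1$.
\end{definition}

A system over $A$ gives one over any larger subring of $\bbQ$ by localization.

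\begin{remark}\label{Goncharov system}
Goncharov's groups, tensored with $A$, form a polylogarithmic system. The properties P1) and P2) are immediate. For P3), take the specialization $\spc\{f\}_m = \{f(0)\}_m$ from \S 1 of \cite{G}. If $f(0) \neq 0,1,\infty$, the identities in P3) are clear. In the other cases both sides vanish. Indeed, if $f(0) = 1$, then $\theta(f) = 0$. If $f(0) = 0$ or $\infty$, then $\spc\{f\}_{m-1} = 0$ for $m \geq 3$, and for $m = 2$ we have $\theta(1-f) = 0$ or $\theta(1-f) = \theta(f)$, respectively.

The same argument applies to any functorial set of relations that is killed by $\delta$ and stable under evaluation at $s=0$.
\end{remark}

Applying $\delta$ repeatedly to the first factor gives the \emph{symbol map}
$$B_n(F) \to \wedge^2V(F)\otimes V(F)^{\otimes(n-2)}.$$
It kills $\ker\delta$, and it sends $\{f\}_n$ to
$$S_n(f) := ((1-f)\wedge f)\otimes f^{\otimes(n-2)}.$$

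\subsection{Galois descent}

Fix a polylogarithmic system over $A$. Let $F'/F$ be a quadratic extension with Galois group $G$.

\begin{definition}
The system has \emph{descent in weight $m$ for $F'/F$} if the map $H^i(\Gamma(F,m)) \to H^i(\Gamma(F',m))^G$ is an isomorphism for all $i$.
\end{definition}

\begin{lemma}\label{retract}
Let $m \geq 2$. Descent in weight $m$ for $F'(s)/F(s)$ implies descent in the weights $m$ and $m-1$ for $F'/F$.
\end{lemma}

\begin{proof}
We have $\wedge^r(V(F)\oplus A\xi) = \wedge^rV(F)\oplus(\wedge^{r-1}V(F))\wedge\xi$. By P3), the maps $\spc\otimes\wedge^r\theta$ and $\wedge^m\theta$ form a morphism of complexes
$$\Gamma(F(s),m) \to \Gamma(F,m)\oplus\left(\Gamma(F,m-1)\wedge\xi\right),$$
where the last summand is $\Gamma(F,m-1)$ with its degrees raised by one. The morphism $(y, z\wedge\xi) \mapsto y + z\wedge s$ is a right inverse. Both are natural in $F$, so they commute with the inclusion $F \subset F'$ and with $G$. Hence the two descent maps for $F'/F$ are retracts of the descent map for $F'(s)/F(s)$, and a retract of an isomorphism is an isomorphism.
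\end{proof}

\subsection{A conjugate pair of arguments}

Let $k \subset \bbR$ be a number field, and let $\alpha \in \bbC - \bbR$ be quadratic over $k$. Put
$$k' = k(\alpha), \qquad F = k(t), \qquad F' = k'(t).$$
The group $G$ is generated by complex conjugation. Write $V = V(F)$ and $V' = V(F')$.

\begin{lemma}\label{injective}
Suppose that descent holds for $F'/F$ in the weights $2, \cdots, n$. Then $\Gamma(F,m) \to \Gamma(F',m)$ is injective in every degree for $2 \leq m \leq n$.
\end{lemma}

\begin{proof}
The only roots of unity in $F$ are $\pm1$, so $V$ is torsion free. Hence $V$ is a filtered union of free $A$-modules, and each $\wedge^rV$ is flat. Half of the norm is a left inverse of $V \to V'$, so each $\wedge^rV \to \wedge^rV'$ is split injective. Therefore, if $B_l(F) \to B_l(F')$ is injective, then so is the composite
$$B_l(F)\otimes\wedge^rV \to B_l(F')\otimes\wedge^rV \to B_l(F')\otimes\wedge^rV'.$$

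We use induction on $m$. By the above, the map is injective in the degrees $\geq 2$. If $b \in B_m(F)$ goes to zero, it follows that $\delta b = 0$. Thus $b$ lies in the kernel of $H^1(\Gamma(F,m)) \to H^1(\Gamma(F',m))$, which is zero.
\end{proof}

Consider the $G$-invariant elements
$$\omega_m := \{\alpha t\}_m + \{\bar\alpha t\}_m \in B_m(F').$$

\begin{proposition}\label{lifting}
Suppose that $\alpha/\bar\alpha$ is a root of unity whose order is invertible in $A$, and that descent holds for $F'/F$ in the weights $2, \cdots, n$. Then $\omega_n$ lies in $B_n(F)$. Consequently, there are $c_\nu \in A$ and $f_\nu \in k(t) - \{0,1\}$ such that
\begin{equation}\label{real expression}
S_n(\alpha t) + S_n(\bar\alpha t) = \sum_\nu c_\nu S_n(f_\nu) + \kappa,
\end{equation}
where $\kappa$ is a linear combination of tensors whose entries are all constant.
\end{proposition}

\begin{proof}
By Lemma \ref{injective}, we may regard $\Gamma(F,m)$ as a subcomplex of $\Gamma(F',m)$ for $m \leq n$. Since $\alpha/\bar\alpha$ is trivial in $V'$, the functions $\alpha t$ and $\bar\alpha t$ have the same class in $V'$, namely
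$$\tau := (\alpha\bar\alpha t^2)\otimes\tfrac12 \in V.$$
Hence
$$\delta\omega_2 = \left((1-\alpha t)(1-\bar\alpha t)\right)\wedge\tau, \qquad \delta\omega_m = \omega_{m-1}\otimes\tau \quad (m \geq 3).$$

We show by induction on $m \leq n$ that $\omega_m \in B_m(F)$. The formulas above, with the induction hypothesis if $m \geq 3$, show that $\delta\omega_m$ is a $2$-cocycle of the subcomplex $\Gamma(F,m)$. It is a coboundary in $\Gamma(F',m)$. By descent in degree two, $\delta\omega_m = \delta b$ for some $b \in B_m(F)$. Then $\omega_m - b$ is a $G$-invariant $1$-cocycle. There are no coboundaries in degree one, so descent in degree one gives $\omega_m - b \in B_m(F)$. This completes the induction.

Now write $\omega_n$ in terms of the generators in P2), where $F_0 = k$, and apply the symbol map. This gives \eqref{real expression}.
\end{proof}

\begin{remark}\label{weight two}
For $n=2$, identities of the form \eqref{real expression} are classical (\emph{cf.} Chapter 5 of \cite{Le}). For example, from $(1-(1+i)t)(1-(1-i)t) = 1-2t(1-t) = t^2+(1-t)^2$ one finds
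$$S_2((1+i)t) + S_2((1-i)t) = S_2(t) + \frac12 S_2\left(2t(1-t)\right) + \frac14 S_2\left(\frac{-t^2}{(1-t)^2}\right).$$
\end{remark}

\section{A real period $\rho_n$}

The Rogers dilogarithm, continued once around $\bbP^1(\bbR)$, changes by $\pi^2/2$ (\emph{cf.} \cite{Za2}). The period defined in this section extends this familiar fact to symbols of any weight.

\subsection{Principal values}

Orient the circle $X = \bbP^1(\bbR)$ by increasing $t$. At a point $a \in X$ we use the coordinate $x_a = t-a$ if $a \neq \infty$, and $x_\infty = -1/t$.

\begin{definition}
A $C^1$ function $\phi$ on the complement of a finite subset of $X$ is \emph{balanced} if, near each $a \in X$,
$$\phi = P_a(\log|x_a|) + (\mbox{a continuous function})$$
for some polynomial $P_a$. A continuous $1$-form $\eta$ on such a complement is \emph{balanced} if, near each $a \in X$,
$$\eta = Q_a(\log|x_a|)\frac{dx_a}{x_a} + (\mbox{an integrable form})$$
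for some polynomial $Q_a$. In both cases, the same polynomial is used on the two sides of $a$.
\end{definition}

We write $\pv\eta$ for the limit, when it exists, of the integrals of $\eta$ over the complement of the intervals $|x_a| < \epsilon_a$ around its singular points, as all $\epsilon_a \to 0$.

\begin{lemma}\label{balanced}
The following hold.
\begin{enumerate}
\item If $\eta$ is a balanced form, then $\pv\eta$ exists.
\item If $\phi$ is a balanced function, then $\pv d\phi = 0$.
\item If $\eta$ is balanced and $\pv\eta = 0$, then $\eta = d\phi$ for a balanced function $\phi$.
\item If $\phi$ is balanced and $f \in \bbR(t)$ is not constant, then $\phi\circ f$ is balanced.
\item For $g, h_1, \cdots, h_r \in \bbC(t)^\times$, the function $\prod_l\log|h_l|$ and the form $\prod_l\log|h_l| \ d\log|g|$ are balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $Q_a(\log|x|)/x$ is an odd function of $x$.

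For (2), the integral is a sum of differences of the values of $\phi$ at $x_a = -\epsilon_a$ and $x_a = \epsilon_a$. Each difference tends to zero.

For (3), choose polynomials $P_a$ with $P_a' = Q_a$. Choose a function $\psi$, smooth away from the singular points of $\eta$, that equals $P_a(\log|x_a|)$ near each of them. Then $\eta - d\psi$ is integrable on $X$, and its integral is zero by (2). So it has a continuous primitive on $X$. Adding $\psi$ to this primitive gives $\phi$.

For (4), let $b = f(a)$. We have $x_b\circ f = x_a^e u(x_a)$ with $e \geq 1$ and $u$ analytic, $u(0) \neq 0$. Hence
$$P_b(\log|x_b\circ f|) = P_b\left(e\log|x_a| + \log|u(0)|\right) + O\left(|x_a|\cdot\left|\log|x_a|\right|^{N}\right)$$
for some $N$, and the error term tends to zero at $a$.

For (5), note that near $a$ every $\log|h|$ is the sum of $\ord_a(h)\log|x_a|$ and a real analytic function. Replacing the analytic functions by their values at $a$ changes the product by a function that tends to zero at $a$. It changes the form by $O(\left|\log|x_a|\right|^N)\,dx_a$ for some $N$, which is integrable.
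\end{proof}

\subsection{The period}

Let $W = \bbC(t)^\times\otimes\bbQ$ and $n \geq 2$. By Lemma \ref{balanced}, there is a $\bbQ$-linear map
$$J_n : \wedge^2W\otimes W^{\otimes(n-2)} \to \bbR$$
that sends $(g\wedge f)\otimes h_1\otimes\cdots\otimes h_{n-2}$ to
$$\frac{n-1}{n} \ \pv \prod_{l=1}^{n-2}\log|h_l|\cdot\left(\log|f| \ d\log|g| - \log|g| \ d\log|f|\right).$$
It vanishes on the tensors whose entries are all constant.

\begin{definition}
For $f \in \bbC(t) - \{0,1\}$, define
$$\rho_n(f) := \pv\log^{n-1}|f| \ d\log|1-f|.$$
\end{definition}

\begin{lemma}\label{symbol}
$J_n(S_n(f)) = \rho_n(f)$.
\end{lemma}

\begin{proof}
Lemma \ref{balanced}(2), applied to $\log^{n-1}|f|\log|1-f|$, gives
$$\pv\log^{n-2}|f|\log|1-f| \ d\log|f| = -\frac{\rho_n(f)}{n-1}.$$
Thus $J_n(S_n(f)) = \frac{n-1}{n}\left(1 + \frac{1}{n-1}\right)\rho_n(f) = \rho_n(f)$.
\end{proof}

A function $f \in \bbR(t)$ defines a smooth map $X \to X$. Its degree $\rdeg f$ is an integer, which is zero if $f$ is constant.

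\begin{proposition}\label{real}
For $f \in \bbR(t) - \{0,1\}$, we have $\rho_n(f) = \rho_n(t)\rdeg f$.
\end{proposition}

\begin{proof}
Both sides vanish if $f$ is constant, so suppose it is not. Let
$$\eta = \log^{n-1}|t| \ d\log|1-t|, \qquad \lambda = \frac{dt}{\pi(1+t^2)}.$$
The form $\lambda$ is smooth on $X$ and has integral $1$. By Lemma \ref{balanced}(3), we can write $\eta = \rho_n(t)\lambda + d\phi$ with $\phi$ balanced. Then
$$\rho_n(f) = \pv f^*\eta = \rho_n(t)\int_X f^*\lambda + \pv d(\phi\circ f).$$
The first integral on the right is $\rdeg f$. The second is zero by (2) and (4) of Lemma \ref{balanced}.
\end{proof}

\subsection{Linear arguments}

The Euler polynomials $E_m(x) \in \bbZ[\frac12][x]$ are defined by
\begin{equation}\label{Euler}
\frac{2e^{xz}}{e^z+1} = \sum_{m \geq 0}E_m(x)\frac{z^m}{m!}.
\end{equation}
They satisfy $E_m(x) + E_m(x+1) = 2x^m$. For even $n \geq 2$ and $0 \leq x \leq 1$, we have the classical Fourier expansion (\S 23.1 in \cite{AS})
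\begin{equation}\label{Fourier}
(\pi i)^nE_{n-1}(x) = 4(n-1)!\sum_{l \geq 1 \ {\rm odd}}\frac{\cos(l\pi x)}{l^n}.
\end{equation}

\begin{proposition}\label{linear}
Let $n \geq 2$ be even, and let $\alpha \in \bbC^\times$ have argument $\pm\pi x$ with $0 \leq x \leq 1$. Then
$$\rho_n(\alpha t) = (\pi i)^nE_{n-1}(x).$$
In particular, $\rho_n(t) = (\pi i)^nE_{n-1}(0)$.
\end{proposition}

\begin{proof}
Multiplying $t$ by a positive number does not change a principal value, so we may assume that $|\alpha| = 1$. Combine the contributions of $t$ and $-t$, and put $t = e^y$. This gives
$$\rho_n(\alpha t) = \int_{-\infty}^{\infty}y^{n-1}\,dL(y), \qquad L(y) := \log\left|\frac{1-\alpha e^y}{1+\alpha e^y}\right|.$$
The function $L$ is even, because $\alpha^{-1} = \bar\alpha$. Expanding the logarithm for $y<0$, we get
$$L(y) = -2\sum_{l \geq 1 \ {\rm odd}}\frac{\cos(l\pi x)}{l}\,e^{-l|y|} \qquad (y \neq 0).$$
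It decays exponentially at infinity and has at most a logarithmic singularity at $y=0$. So we may integrate by parts, with no boundary terms. Since $n$ is even,
\begin{eqnarray*}
\rho_n(\alpha t) &=& -2(n-1)\int_0^\infty y^{n-2}L(y)\,dy \\
&=& 4(n-1)\sum_{l \geq 1 \ {\rm odd}}\frac{\cos(l\pi x)}{l}\cdot\frac{(n-2)!}{l^{n-1}}.
\end{eqnarray*}
The termwise integration is justified by the convergence of $\sum l^{-n}$. Now apply \eqref{Fourier}.
\end{proof}

\section{Denominators and tangent numbers}

We now apply the period to the identity \eqref{real expression}. Putting $x=0$ in \eqref{Euler} gives $1-\tanh(z/2)$, so for even $j \geq 2$,
\begin{equation}\label{E at zero}
E_{j-1}(0) = (-1)^{j/2}\,2^{1-j}\,T_j \neq 0.
\end{equation}

\begin{theorem}\label{degree formula}
Let $n \geq 2$, and let $\alpha \in \bbC^\times$ have argument $\pi x$ with $0 \leq x \leq 1$. Suppose that \eqref{real expression} holds in $\wedge^2W\otimes W^{\otimes(n-2)}$, with $c_\nu \in \bbQ$, $f_\nu \in \bbR(t) - \{0,1\}$, and $\kappa$ a combination of tensors with constant entries. Then for every even $j$ with $2 \leq j \leq n$,
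\begin{equation}\label{moments}
\sum_\nu c_\nu\,\ord_0(f_\nu)^{n-j}\,\rdeg f_\nu = \frac{2E_{j-1}(x)}{E_{j-1}(0)},
\end{equation}
where $0^0 = 1$.
\end{theorem}

\begin{proof}
Apply $\ord_0 : W \to \bbQ$ to each of the last $n-j$ factors. Since $\ord_0(\alpha t) = \ord_0(\bar\alpha t) = 1$, we obtain
$$S_j(\alpha t) + S_j(\bar\alpha t) = \sum_\nu c_\nu\,\ord_0(f_\nu)^{n-j}S_j(f_\nu) + \kappa',$$
where $\kappa'$ again has constant entries. Apply $J_j$ and use Lemma \ref{symbol}. By Proposition \ref{linear}, the left side gives $2(\pi i)^jE_{j-1}(x)$. By Propositions \ref{real} and \ref{linear}, the right side gives $(\pi i)^jE_{j-1}(0)$ times the sum in \eqref{moments}.
\end{proof}

Consider $\alpha = 1+i$, so that $x = 1/4$. Define integers $U_j$ by
$$\frac{\sin z}{\cos 2z} = \sum_{j \ {\rm even}}U_j\frac{z^{j-1}}{(j-1)!}.$$
With $x = 1/4$ and $z$ replaced by $4z$, the left side of \eqref{Euler} becomes $e^{-z}/\cosh 2z$. Taking the odd part, we find $E_{j-1}(1/4) = (-1)^{j/2}\,4^{1-j}\,U_j$. Thus the right side of \eqref{moments} is $U_j/(2^{j-2}T_j)$. The first values are as follows.

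\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$j$ & $2$ & $4$ & $6$ & $8$ & $10$ & $12$ \\ \hline
$T_j$ & $1$ & $2$ & $16$ & $16\cdot17$ & $256\cdot31$ & $512\cdot691$ \\ \hline
$U_j$ & $1$ & $11$ & $361$ & $24611$ & $2873041$ & $512343611$ \\ \hline
\end{tabular}
\end{center}

\noindent The case $n=j=8$ is the formula stated in the introduction. Note also that
\begin{equation}\label{residues}
U_8 \equiv 12 \pmod{17}, \qquad U_{10} \equiv 23 \pmod{31}, \qquad U_{12} \equiv 279 \pmod{691}.
\end{equation}

\begin{remark}
The three real arguments in Remark \ref{weight two} have the degrees $1$, $0$ and $0$. This agrees with $U_2/T_2 = 1$.
\end{remark}

\begin{corollary}\label{denominators}
Let $p$ be an odd prime dividing $T_j$, and let $n \geq j$. Suppose that either
\begin{enumerate}
\item[(i)] $\alpha = e^{2\pi i/(p+1)}$, or
\item[(ii)] $\alpha = 1+i$ and $p \nmid U_j$.
\end{enumerate}
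Then there is no identity \eqref{real expression} with all $f_\nu \in \bbR(t)$ and all $c_\nu \in \bbZ_{(p)}$.
\end{corollary}

\begin{proof}
If there were one, the left side of \eqref{moments} would lie in $\bbZ_{(p)}$. By \eqref{E at zero}, we have $E_{j-1}(0) \in p\bbZ_{(p)}$. So it is enough to show that $E_{j-1}(x)$ is a unit in $\bbZ_{(p)}$.

In the case (ii) this is the hypothesis on $U_j$. In the case (i), we have $x = 2/(p+1) \equiv 2 \pmod p$. The relation $E_{j-1}(x) + E_{j-1}(x+1) = 2x^{j-1}$ at $x=0$ and $x=1$ gives $E_{j-1}(2) = 2 + E_{j-1}(0)$. Hence $E_{j-1}(2/(p+1)) \equiv 2 \pmod p$.
\end{proof}

The next lemma supplies primes to which Corollary \ref{denominators} applies. Let $b_j$ be the $j$-th Bernoulli number.

\begin{lemma}\label{primes}
Let $j \geq 2$ be even.
\begin{enumerate}
\item A prime $p > j+1$ divides $T_j$ if it divides $2^j-1$ or the numerator of $b_j$.
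\item For every $n \geq 8$, one can choose $j \leq n$ so that $T_j$ has a prime factor $p > n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_j = 2^j(2^j-1)|b_j|/j$. For $p > j+1$, the number $b_j$ lies in $\bbZ_{(p)}$ by the theorem of von Staudt and Clausen, and $j$ is a unit. This proves (1).

For (2), let $j$ be the largest integer $\leq n$ with $j \equiv 2 \pmod 6$. Then $j \geq 8$ and $n \leq j+5 < 2j$. By the theorem of Bang and Zsigmondy \cite{Zs}, for every $j > 6$ there is a prime $p$ modulo which $2$ has order exactly $j$. Such a prime is congruent to $1$ modulo $j$. It is not $j+1$, which is a proper multiple of $3$. Hence $p \geq 2j+1 > n+1$, and $p$ divides $T_j$ by (1).
\end{proof}

\section{The failure of Galois descent}

We can now prove the main result.

\begin{theorem}\label{main}
Let $p$ be an odd prime dividing $T_j$, and let $n \geq j$. Let $k' = \bbQ(e^{2\pi i/(p+1)})$ and $k = k'\cap\bbR$. Then no polylogarithmic system over $\bbZ_{(p)}$ has descent in weight $n$ for
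$$k'(t_1, \cdots, t_{n-1})/k(t_1, \cdots, t_{n-1}).$$
If $p \nmid U_j$, the same holds with $k' = \bbQ(i)$ and $k = \bbQ$. This is the case for $(j,p) = (8,17)$, $(10,31)$ and $(12,691)$.
\end{theorem}

\begin{proof}
Suppose that some system has descent in weight $n$ for this extension. Applying Lemma \ref{retract} to remove $n-2$ variables one at a time, we get descent for $k'(t)/k(t)$ in all the weights $2, \cdots, n$.

Let $\alpha = e^{2\pi i/(p+1)}$ in the first case, and $\alpha = 1+i$ in the second. Then $k' = k(\alpha)$, and $\alpha/\bar\alpha$ is a root of unity of order prime to $p$. Proposition \ref{lifting} gives an identity \eqref{real expression} with $c_\nu \in \bbZ_{(p)}$ and $f_\nu \in k(t) \subset \bbR(t)$. This contradicts Corollary \ref{denominators}. The last assertion follows from \eqref{residues}.
\end{proof}

\begin{corollary}\label{answer}
Let $p > n+1$ be a prime that divides $T_j$ for some even $j \leq n$. Then no polylogarithmic system over $\bbZ_{(p)}$ admits isomorphisms
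$$H^i(\Gamma(F,n)) \simeq H^i(F,\bbZ_{(p)}(n)), \qquad 1 \leq i \leq n,$$
natural in the fields $F$ that satisfy \eqref{good}. Such a prime exists for every $n \geq 8$. In particular, for $n \geq 8$, no polylogarithmic system over $\bbZ[1/(n+1)!]$ computes motivic cohomology in weight $n$ naturally in $F$.
\end{corollary}

\begin{proof}
Let $F'/F$ be the extension in Theorem \ref{main}, with Galois group $\{1,\sigma\}$. Both fields satisfy \eqref{good}, because $k'$ is unramified at $p$ while $\bbQ(\mu_p)$ is totally ramified at $p$.

Motivic cohomology has a transfer $N$ with $N\circ{\rm res} = 2$ and ${\rm res}\circ N = 1+\sigma$ (see \cite{MVW}). As $p$ is odd, restriction identifies $H^i(F,\bbZ_{(p)}(n))$ with the invariants of $\sigma$ in $H^i(F',\bbZ_{(p)}(n))$. Natural isomorphisms as above would therefore give descent in weight $n$ for $F'/F$, against Theorem \ref{main}. The existence of $p$ is Lemma \ref{primes}(2), and the last assertion follows by localizing at $p$.
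\end{proof}

\begin{remark}
By Lemma \ref{primes}(1), Question \ref{question} has a negative answer for every irregular prime $p$: if $p$ divides the numerator of $b_j$ with $j \leq p-3$, it fails in all the weights $j \leq n \leq p-2$. The same is true for every prime $p \equiv 1 \pmod 8$, with $j = (p-1)/2$, because $2$ is a square modulo such a prime.
\end{remark}

\begin{remark}
With $A = \bbQ$, Proposition \ref{lifting} shows that Goncharov's conjecture predicts an identity \eqref{real expression} for $\alpha = 1+i$ in every weight, with $c_\nu \in \bbQ$ and $f_\nu \in \bbQ(t)$. Theorem \ref{degree formula} does not exclude these identities. It shows that their coefficients must have the denominators found in \S 4. The argument gives no obstruction in the weights $n \leq 7$, since $T_2$, $T_4$ and $T_6$ are powers of $2$. Finally, the lifted complexes of \cite{Zi} change the factor $F^\times$ as well as the groups $B_m(F)$, so Theorem \ref{main} does not apply to them as stated.
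\end{remark}

\end{document}
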